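# When does the Gneiting class need normal scale mixtures?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gneiting's space-time covariance model and Schlather's generalization of it combine a cross variogram with a generator that is assumed to be a normal scale mixture. We determine, for each individual cross variogram, whether this assumption is needed for the model to be valid for all values of its scale parameter. There is a dichotomy. Either the normal scale mixtures are the only generators, or the hole effect model $(1-\varepsilon r)\mathrm e^{-r}$ is a generator for some $\varepsilon>0$. A kernel inequality decides between the two cases. For variograms with an almost decreasing spectral density and power growth, the criterion reduces to $\gamma(2u)\le(4-\delta)\gamma(u)$. When it holds, every isotropic model that is valid in a sufficiently high finite dimension is a generator, including compactly supported ones.

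## 1. Introduction

Covariance functions in closed form are a basic tool for modelling Gaussian random fields in space and time. The standard non-separable ones are due to Gneiting (2002). Schlather (2010, Theorem 5) extended them to the formula

$$
C(h,x,y)=\frac{\varphi\big([h^\top (M+G(x,y))^{-1}h]^{1/2}\big)}{\sqrt{|M+G(x,y)|}},\qquad h\in\mathbb R^m, \tag{1}
$$

which also contains a version of the rainfall model of Cox and Isham (1988) and the non-stationary models of Paciorek (2003) and Stein (2005). Here $h$ is a spatial lag, $x$ and $y$ are times or more general indices, $M$ is a matrix of scale parameters, and $G$ is a cross variogram or a related kernel. The generator $\varphi$ is required to be a normal scale mixture. This is a severe restriction. It demands that $\varphi$ be an isotropic covariance model in every dimension, and it excludes both negative correlations and compact support.

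Several authors have worked on this restriction. Ma (2005) and Schlather (2010, Remark 11) obtain negative values by subtracting one model from another. Zastavnyi and Porcu (2011) characterize the temporal structures for which *all* normal scale mixtures can be used in Gneiting's model. They also raise the question of compactly supported generators and give necessary conditions for them. Porcu, Bevilacqua and Genton (2020) construct compactly supported models of a different form. Emery and Porcu (2023) give sufficient conditions for kernels of Gneiting type whose generators are not normal scale mixtures. As far as we know, no criterion has been available that tells, for a given $G$, whether the restriction can be lifted.

We give such a criterion, without any assumption of stationarity or regularity. Some generator other than a normal scale mixture makes (1) valid for all $M$ if and only if there is a constant $\kappa$ such that

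$$
\frac{\kappa}{1+\omega^\top G\omega}-\frac{1}{(1+\omega^\top G\omega)^2}
$$

is a covariance function for every $\omega\in\mathbb R^m$ (Theorem 4). For a wide class of translation invariant cross variograms, this holds exactly when the correlation of adjacent increments stays away from one. Within that class, the existence of a single further generator implies that all isotropic models of some finite dimension are generators (Theorem 11).

Section 2 collects the definitions and some tools. Section 3 proves the general dichotomy. Section 4 treats the explicit criterion and models with compact support. The Fourier estimates behind Section 4 are given in the Appendix.

## 2. Background: Admissible generators

A *generator* is a continuous function $\varphi:[0,\infty)\to\mathbb R$ with $\varphi(0)=1$. Let $\Phi_n$ be the set of generators for which $\varphi(\|\cdot\|)$ is a covariance function in $\mathbb R^n$. By Schoenberg (1938), $\Phi_n$ consists of the scale mixtures of $\Omega_n$, where $\Omega_n(\|\cdot\|)$ is the characteristic function of the uniform distribution on the unit sphere of $\mathbb R^n$. The intersection $\Phi_\infty=\bigcap_n\Phi_n$ consists of the normal scale mixtures $\int_{[0,\infty)}\mathrm e^{-ar^2}\,\mathrm dF(a)$. Each of these classes is closed under pointwise convergence of generators.

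We write $I$ for the identity matrix, and $\Sigma_1\preceq\Sigma_2$ if $\Sigma_2-\Sigma_1$ is positive semi-definite. Throughout, $X$ is an arbitrary non-empty set. The kernel $G:X\times X\to\mathbb R^{m\times m}$ takes symmetric, positive semi-definite values and satisfies $G(x,y)=G(y,x)$. Put

$$
\gamma_\omega(x,y)=\omega^\top G(x,y)\,\omega,\qquad\omega\in\mathbb R^m,
$$

so that $\gamma_{s\omega}=s^2\gamma_\omega$. Products and functions of scalar kernels are taken pointwise.

We say that $G$ is of *negative type* if $\sum_{p,q}a_pa_q\gamma_\omega(x_p,x_q)\le0$ for all $\omega$, all finite sets of points and all real weights with $\sum_pa_p=0$. Equivalently, $\mathrm e^{-t\gamma_\omega}$ is a covariance function for all $t>0$ and all $\omega$ (Berg, Christensen and Ressel (1984), Chapter 3, Theorem 2.2). In that case, every completely monotone function on $[0,\infty)$ turns $\gamma_\omega$ into a covariance function. Real cross variograms are of negative type, and so are the kernels $f(x)+f(y)$ of Paciorek and Stein.

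A generator is *valid* for a strictly positive definite matrix $M$ if $((s,x),(t,y))\mapsto C(s-t,x,y)$ is a covariance function on $\mathbb R^m\times X$. It is *admissible* if it is valid for every such $M$. Schlather's form of the model follows by substituting $s=H(x)$ for an arbitrary map $H$. Validity is preserved under scale mixtures and pointwise limits of generators. Taking $x=y$ shows that a valid generator belongs to $\Phi_m$.

The first lemma is the Fourier criterion of Cressie and Huang (1999), Gneiting (2002) and Schlather (2010, Proposition 4), in the form needed here.

**Lemma 1.** *Let the generator $\varphi$ satisfy*

$$
\varphi(\|h\|)=c_0+\int_{\mathbb R^m}\mathrm e^{\mathrm i\langle h,\omega\rangle}g(\|\omega\|^2)\,\mathrm d\omega, \tag{2}
$$

*where $g$ is continuous on $(0,\infty)$ and $g(\|\cdot\|^2)$ is integrable. If $\varphi$ is valid for $M$, then $g(\omega^\top M\omega+\gamma_\omega)$ is a covariance function on $X$ for every $\omega\ne0$. If $c_0=0$, the converse holds.*

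**Proof.** A linear substitution gives

$$
C(h,x,y)=\frac{c_0}{\sqrt{|M+G(x,y)|}}+\int\mathrm e^{\mathrm i\langle h,\omega\rangle}g\big(\omega^\top M\omega+\gamma_\omega(x,y)\big)\,\mathrm d\omega .
$$

This proves the converse. If $\varphi$ is valid, then $h\mapsto\sum a_pa_qC(h,x_p,x_q)$ is positive definite. By Bochner's theorem, $\sum a_pa_q\,g(\omega^\top M\omega+\gamma_\omega(x_p,x_q))\ge0$ for almost all $\omega$, and by continuity for all $\omega\ne0$. $\square$

**Proposition 2.** *If some generator is admissible, then $G$ is of negative type. If $G$ is of negative type, then all normal scale mixtures are admissible.*

**Proof.** Take $h=0$ and $M=(tB)^{-1}$, with $t>0$ and $B$ strictly positive definite. Then

$$
|I+tBG|^{-1/2}=1-\tfrac t2\operatorname{tr}(BG)+O(t^2)
$$

is a covariance function. Apply it to weights with sum zero, divide by $t$, let $t\to0$, and then let $B\to\omega\omega^\top$. This gives the first assertion.

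The second assertion is Schlather's theorem. It follows from Lemma 1 for the Gaussian generator, and in general by scale mixing. $\square$

From now on $G$ is of negative type. We call $G$ *rigid* if the normal scale mixtures are its only admissible generators, and *flexible* otherwise.

The next lemma shows that an arbitrarily small smoothing turns any isotropic model into a *signed* normal scale mixture.

**Lemma 3.** *Let $\varphi\in\Phi_m$, $\sigma>0$ and $\varphi_\sigma(r)=\mathbb E\varphi(r\mathrm e^{\sigma Z})$, where $Z$ is standard normal. Then $\varphi_\sigma$ has the form (2) with $c_0\ge0$ and*

$$
g(s)=\int_0^\infty\mathrm e^{-st}w(t)\,\mathrm dt,
$$

*where $w$ is real and continuous on $(0,\infty)$ and $t^{1-m/2}w(t)$ is bounded. If $w\ge0$, then $\varphi_\sigma\in\Phi_\infty$.*

**Proof.** Write $\varphi(r)=\mathbb E\Omega_m(r\rho)$ with a random variable $\rho\ge0$ independent of $Z$. Let $\chi$ be the length of a standard normal vector in $\mathbb R^m$, so that $\mathbb E\Omega_m(r\chi)=\mathrm e^{-r^2/2}$. The characteristic function of $\log\chi$ is

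$$
\tau\mapsto 2^{\mathrm i\tau/2}\,\Gamma\big((m+\mathrm i\tau)/2\big)\big/\Gamma(m/2).
$$

By Stirling's formula, its reciprocal is an entire function that grows at most exponentially in horizontal strips. The product of this reciprocal with $\mathrm e^{-\sigma^2\tau^2/2}$ is therefore a Schwartz function. Hence there is a real Schwartz function $\ell$ whose convolution with the law of $\log\chi$ is the density of $\sigma Z$. It follows that

$$
\varphi_\sigma(r)=\mathbb P(\rho=0)+\int_{\mathbb R}\exp(-\mathrm e^{2s}r^2/2)\;\mathbb E\big[\ell(s-\log\rho);\,\rho>0\big]\,\mathrm ds .
$$

The expectation is a bounded, continuous and integrable function of $s$. With $t=\mathrm e^{-2s}/2$, the integral becomes $\int_0^\infty\mathrm e^{-r^2/(4t)}v(t)\,\mathrm dt/t$, where $v$ is bounded, continuous and integrable with respect to $\mathrm dt/t$. The assertions hold with $w(t)=\pi^{-m/2}t^{m/2-1}v(t)$. $\square$

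## 3. A dichotomy for the generalized Gneiting class

The kernels

$$
R_\omega=\frac1{1+\gamma_\omega},\qquad\omega\in\mathbb R^m,
$$

and all their non-negative powers are covariance functions. Let $\kappa(G)\in[1,\infty]$ be the least $\kappa$ such that $\kappa R_\omega-R_\omega^2$ is a covariance function for all $\omega$. We put $\kappa(G)=\infty$ if there is no such constant.

**Theorem 4.** *Let $G$ be of negative type. The following assertions are equivalent:*

*(i) some admissible generator is not a normal scale mixture;*

*(ii) some admissible generator takes negative values;*

*(iii) the generator $(1-\varepsilon r)\mathrm e^{-r}$ is admissible for some $\varepsilon>0$;*

*(iv) $\kappa(G)<\infty$.*

*In this case, (iii) holds whenever $0<\varepsilon\le1/\{(m+1)\kappa(G)-1\}$.*

**Proof.** Clearly (iii) implies (ii), and (ii) implies (i).

*(iv) implies (iii).* The generator $\mathrm e^{-ar}$ has the form (2) with $c_0=0$ and $g(s)=c_ma(a^2+s)^{-(m+1)/2}$, where $c_m>0$. Applying $1+\varepsilon\,\partial/\partial a$ at $a=1$ shows that $(1-\varepsilon r)\mathrm e^{-r}$ corresponds to

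$$
g(s)=c_m(1+s)^{-(m+1)/2}\Big\{1+\varepsilon-\frac{\varepsilon(m+1)}{1+s}\Big\}.
$$

Put $b=1+\omega^\top M\omega\ge1$ and $R=R_{\omega/\sqrt b}$. Then

$$
g(\omega^\top M\omega+\gamma_\omega)=c_m\,b^{-(m+1)/2}\,R^{(m-1)/2}\Big\{(1+\varepsilon)R-\frac{\varepsilon(m+1)}{b}R^2\Big\}.
$$

The last factor is a covariance function if $1+\varepsilon\ge\varepsilon(m+1)\kappa(G)$. Lemma 1 gives admissibility in the stated range.

*(i) implies (iv).* We proceed in three steps.

*Step 1: a signed mixing function.* Let $\mathcal W$ be the set of real functions $w$ on $(0,\infty)$ such that

$$
\int_0^\infty\mathrm e^{-t(c+\gamma_\omega)}w(t)\,\mathrm dt \tag{3}
$$

converges absolutely and is a covariance function for all $c>0$ and $\omega\ne0$.

Let $\varphi\notin\Phi_\infty$ be admissible. The generators $\varphi_\sigma$ are admissible and tend to $\varphi$ as $\sigma\to0$, so one of them lies outside $\Phi_\infty$. The corresponding function $w_0$ of Lemma 3 is negative at some $t_0>0$. Lemma 1 with $M=c\|\omega\|^{-2}I$ shows that $w_0\in\mathcal W$.

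The set $\mathcal W$ is stable under the following three operations.

- Multiplication by $\mathrm e^{-t}$, which replaces $c$ by $c+1$.
- The dilation $w(t)\mapsto w(at)$ with $a>0$. Up to a positive factor, this replaces $(c,\omega)$ by $(c/a,\omega/\sqrt a)$.
- Convolution with the indicator function of $[0,\eta]$. This multiplies (3) by the covariance function $\int_0^\eta\mathrm e^{-t(c+\gamma_\omega)}\,\mathrm dt$.

For small $\eta$, the convolution of $w_0$ with this indicator function is continuous on $[0,\infty)$, polynomially bounded, and negative at $t_0$. Multiplying by $\mathrm e^{-t}$ and dilating, we obtain a bounded continuous $w\in\mathcal W$ with $w(1)<0$.

*Step 2: a lower bound for a variance.* Since $w$ is bounded, and negative near $1$, there are constants $K>0$ and $\theta\in(0,1)$ such that

$$
w(t)\le K\{(t-1)^2-\theta\},\qquad t>0. \tag{4}
$$

Fix $\omega\ne0$, finitely many points $x_p$ and real weights $a_p$, and put

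$$
S(t)=\sum_{p,q}a_pa_q\,\mathrm e^{-t\gamma_\omega(x_p,x_q)},\qquad t\ge0. \tag{5}
$$

This function is continuous, bounded and non-negative. Suppose that it is not identically zero. For $c>0$, let $T_c$ be a random variable with density proportional to $\mathrm e^{-ct}S(t)$, and let $\mu(c)=\mathbb ET_c>0$.

Every dilation of $w$ belongs to $\mathcal W$, so $\mathbb Ew(aT_c)\ge0$ for all $a>0$. Taking $a=1/\mu(c)$ and using (4), we get

$$
\operatorname{Var}T_c\ge\theta\,\mu(c)^2,\qquad c>0 .
$$

*Step 3: integration over the scale parameter.* Differentiation under the integral sign gives $\mu'(c)=-\operatorname{Var}T_c$. Hence $(1/\mu)'\ge\theta$ on $(0,\infty)$. As $1/\mu$ is positive, integration over $(0,1)$ yields $\mu(1)\le1/\theta$. Therefore

$$
\sum_{p,q}a_pa_qR_\omega^2(x_p,x_q)=\int_0^\infty t\,\mathrm e^{-t}S(t)\,\mathrm dt\le\frac1\theta\int_0^\infty\mathrm e^{-t}S(t)\,\mathrm dt=\frac1\theta\sum_{p,q}a_pa_qR_\omega(x_p,x_q).
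$$

This inequality is trivial if $S\equiv0$ or $\omega=0$. The constant $\theta$ does not depend on $\omega$, the points or the weights. Thus $\kappa(G)\le1/\theta$. $\square$

**Remark 5.** If $G$ is a continuous, translation invariant cross variogram in $\mathbb R^d$, then $R_\omega$ is the characteristic function of a probability measure $U_\omega$. Condition (iv) then reads

$$
U_\omega*U_\omega\le\kappa\,U_\omega\qquad\text{for all }\omega .
$$

In general, by the product and inclusion theorems of Aronszajn (1950), it says that pointwise multiplication maps $\mathcal H_\omega\otimes\mathcal H_\omega$ into $\mathcal H_\omega$ with norm at most $\sqrt\kappa$. Here $\mathcal H_\omega$ is the reproducing kernel Hilbert space of $R_\omega$. Since $X$ is arbitrary, the theorem also covers multivariate models built from pseudo cross-variograms (Dörr and Schlather (2023)), by taking $X=\mathbb R^d\times\{1,\dots,l\}$.

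For translation invariant kernels we write $G(u)$, $u=x-y$, instead of $G(x,y)$.

**Corollary 6.**

1. *If a function of the form (5) satisfies $S(t)\sim c\,t^j$ as $t\to0$, with $c>0$, then $\kappa(G)\ge j+1$.*
2. *If a translation invariant cross variogram $G$ in $\mathbb R^d$ is flexible, then there is a $\delta>0$ such that*

$$
G(2u)\preceq(4-\delta)\,G(u),\qquad u\in\mathbb R^d. \tag{6}
$$

**Proof.** 1. Let $\kappa=\kappa(G)$ be finite. Its definition, applied to $\sqrt s\,\omega$, gives

$$
\int_0^\infty(\kappa-t)\,\mathrm e^{-t}S(st)\,\mathrm dt\ge0,\qquad s>0. \tag{7}
$$

Divide by $s^j$ and let $s\to0$. Since $S(t)/t^j$ is bounded, dominated convergence yields $\kappa\,j!\ge(j+1)!$.

2. Suppose that (6) fails for every $\delta$. Variograms satisfy $\gamma(2u)\le4\gamma(u)$. After rescaling $\omega_n$, we therefore find sequences with $\gamma_{\omega_n}(u_n)=1$ and $\gamma_{\omega_n}(2u_n)\to4$.

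Let $Y_n$ be a random field with $\mathbb E(Y_n(x)-Y_n(y))^2=\gamma_{\omega_n}(x-y)$. The increments $D_p=Y_n(pu_n)-Y_n((p-1)u_n)$ satisfy

$$
\mathbb ED_p^2=1,\qquad \mathbb E(D_{p+1}-D_p)^2=4-\gamma_{\omega_n}(2u_n)\to0 .
$$

Hence $\gamma_{\omega_n}(pu_n)\to p^2$ for every integer $p$. Passing to the limit in the definition of $\kappa$, we see that $\kappa(G)$ is at least the corresponding constant of the kernel $(p-q)^2$ on $\mathbb Z$. For that kernel and the weights $a_p=(-1)^p\binom jp$,

$$
S(t)=\mathbb E\big|1-\mathrm e^{\mathrm i\sqrt{2t}Z}\big|^{2j}\sim(2t)^j\,\mathbb EZ^{2j}.
$$

As $j$ is arbitrary, part 1 gives $\kappa(G)=\infty$, and $G$ is rigid by Theorem 4. $\square$

The correlation of two adjacent increments of length $u$ is $\gamma(2u)/(2\gamma(u))-1$. So (6) says that these correlations are bounded away from one.

**Example 7.** A non-zero translation invariant cross variogram that is twice differentiable at the origin violates (6), and is therefore rigid. This applies to the Cox–Isham model, where $G(u)=u^2D$.

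The kernel $G(x,y)=f(x)+f(y)$ is rigid whenever $f$ takes infinitely many values. Indeed, for any $j$ we can choose $x_0,\dots,x_j$ and $\omega$ such that the numbers $b_p=\omega^\top f(x_p)\omega$ are distinct. Choose weights with $\sum_pa_pb_p^i=0$ for $0\le i<j$ and $\sum_pa_pb_p^j=1$. Then

$$
S(t)=\Big(\sum_pa_p\mathrm e^{-tb_p}\Big)^2\sim t^{2j}/(j!)^2,
$$

and part 1 of Corollary 6 applies.

**Example 8.** For every non-negative scalar kernel $\gamma$ of negative type, $G=\sqrt\gamma\,I$ is flexible, with $\kappa(G)\le2$. To see this, note that

$$
2R_\omega-R_\omega^2=1-B(\|\omega\|^4\gamma),\qquad B(s)=(1+s^{-1/2})^{-2}.
$$

The function $B$ maps the upper half plane into itself and takes values in $(0,1)$ on $(0,\infty)$. It is thus a Bernstein function (Schilling, Song and Vondraček (2012), Theorem 6.2), and $1-B$ is completely monotone. In particular, $|\sin(u/2)|\,I$ is flexible on $\mathbb R$.

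In contrast, consider the variogram

$$
\gamma(u)=\sum_{k\ge0}2^{-k}(1-\cos2^ku),\qquad u\in\mathbb R .
$$

It lies between two positive multiples of $|\sin(u/2)|$ and satisfies $\gamma(2u)\le2\gamma(u)$. Nevertheless, $\gamma I$ is rigid.

Indeed, if $\kappa(\gamma I)$ were finite, then (7) would also hold with $S(t)$ equal to the $n$th Fourier coefficient of $\mathrm e^{-t\gamma}$. Expanding the exponential shows that $S(t)\sim c\,t^{j(n)}$ with $c>0$, where $j(n)$ is the least number of terms $\pm2^k$ with sum $n$. Sums of at most $j$ such terms occupy at most $(2N+1)^j$ residue classes modulo $2^N$. Hence $j(n)$ is unbounded, and the proof of part 1 of Corollary 6 gives a contradiction. So the order of magnitude of a variogram does not decide rigidity in general.

**Remark 9.** Theorem 4 concerns generators that are valid for all $M$. Applied to $M_0+G$, it also treats scale parameters that are bounded below by $M_0$. It does not decide what happens for a single $M$. For instance, $\{(1+u^2)^{1/2}-1\}I$ is rigid by Example 7, whereas $(1+u^2)^{1/2}I$ is flexible by Example 8. The following sufficient condition gives rigidity for a single model.

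**Proposition 10.** *Let $\gamma$ be a continuous variogram on $\mathbb R$, and let $\psi=1+\gamma$. Suppose that, for some $v_0>0$, the function $\psi$ extends holomorphically to a neighbourhood of the segment $[0,\mathrm iv_0]$, is positive on $[0,\mathrm iv_0)$ and has a simple zero at $\mathrm iv_0$. Then, for a generator $\varphi$,*

$$
\psi(u)^{-m/2}\varphi\big(\|h\|/\psi(u)^{1/2}\big)
$$

*is a covariance function in $\mathbb R^{m+1}$ if and only if $\varphi\in\Phi_\infty$.*

**Proof.** Only necessity has to be shown. Let $g$ and $w$ belong to $\varphi_\sigma$ as in Lemma 3. By Lemma 1, $g(s\psi(\cdot))$ is positive definite for every $s>0$. Since $g$ is holomorphic in the right half plane, this function continues holomorphically along $(-\mathrm iv_0,\mathrm iv_0)$.

An analytic characteristic function is given by its Fourier integral up to the first singularity on the imaginary axis (Lukacs (1970), Theorem 7.1.1). Hence

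$$
g(s\psi(\mathrm iv))=\int\cosh(v\xi)\,\mathrm dF_s(\xi),\qquad 0\le v<v_0,
$$

for a non-negative measure $F_s$, and all derivatives in $v$ are non-negative. Put $v=v_0-x/s$. The resulting function of $x\in(0,sv_0)$ has derivatives of alternating signs. As $s\to\infty$ it tends to $g(bx)$, where $b=-\frac{\mathrm d}{\mathrm dv}\psi(\mathrm iv)|_{v=v_0}>0$. Thus $g$ is completely monotone, so $w\ge0$ and $\varphi_\sigma\in\Phi_\infty$. Let $\sigma\to0$. $\square$

## 4. Models with compact support

In this section $X=\mathbb R^d$ and

$$
G(u)=Q(u)+\int_{\mathbb R^d}\big(1-\cos\langle u,\xi\rangle\big)F(\xi)\,\mathrm d\xi . \tag{8}
$$

Both $Q$ and $F$ take real, symmetric, positive semi-definite values, the entries of $Q$ are quadratic forms, $F$ is even, and $\int\min(1,\|\xi\|^2)\operatorname{tr}F(\xi)\,\mathrm d\xi<\infty$. We assume that there are constants $A\ge1$ and $L>1$ with

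$$
F(\eta)\preceq A\,F(\xi)\quad\text{for }0<\|\xi\|\le\|\eta\|,\qquad\qquad 2\,G(u)\preceq G(Lu)\quad\text{for all }u. \tag{9}
$$

That is, the spectral density is almost decreasing, and the variogram grows at least like a power. Neither isotropy nor smoothness is required.

**Theorem 11.** *Let $G$ satisfy (8) and (9). The following assertions are equivalent:*

*(i) some admissible generator is not a normal scale mixture;*

*(ii) $G(2u)\preceq(4-\delta)G(u)$ for some $\delta>0$ and all $u\in\mathbb R^d$;*

*(iii) for some finite $n$, all generators in $\Phi_n$ are admissible;*

*(iv) some admissible generator has compact support.*

The proof uses two auxiliary results. The first also shows that (iii) is unchanged if validity is demanded for only one $M$.

**Lemma 12.** *Let $n\ge m+3$ and $k=(n-m)/2-1$, and let $M$ be strictly positive definite. All generators in $\Phi_n$ are valid for $M$ if and only if $(1-\gamma_\omega)_+^k$ is a covariance function for every $\omega$.*

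**Proof.** It suffices to consider $\Omega_n$. The projection onto $\mathbb R^m$ of the uniform distribution on the unit sphere of $\mathbb R^n$ has a density proportional to $(1-\|\omega\|^2)_+^k$. By Lemma 1, $\Omega_n$ is valid if and only if all kernels $(b-\gamma_\omega)_+^k$, with $b=1-\omega^\top M\omega$, are covariance functions. Such a kernel vanishes if $b\le0$, and equals $b^k(1-\gamma_{\omega/\sqrt b})_+^k$ otherwise. Finally, $\omega/\sqrt b$ runs through all of $\mathbb R^m$. $\square$

For $\gamma(u)=\|u\|^\alpha$ with $0<\alpha<2$, it is classical that $(1-\gamma)_+^k$ is positive definite for large $k$; see Kuttner (1944), Golubov (1981) and Zastavnyi (2000). We need a uniform version for variograms that are neither homogeneous nor smooth.

**Proposition 13.** *Let $0<\alpha\le\beta<2$ and $A_0\ge1$. There is a positive integer $k$, depending only on $d,\alpha,\beta$ and $A_0$, with the following property. If $f\ge0$ is even and measurable and*

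$$
A_0^{-1}\Big(\frac{\|\xi\|}{\|\eta\|}\Big)^{d+\beta}f(\xi)\le f(\eta)\le A_0\Big(\frac{\|\xi\|}{\|\eta\|}\Big)^{d+\alpha}f(\xi),\qquad0<\|\xi\|\le\|\eta\|, \tag{10}
$$

*then $(1-\gamma)_+^k$ is a covariance function in $\mathbb R^d$, where $\gamma(u)=\int(1-\cos\langle u,\xi\rangle)f(\xi)\,\mathrm d\xi$.*

The proof is deferred to the Appendix.

**Proof of Theorem 11.** By Corollary 6, (i) implies (ii). The function $(1-r)_+^{(n+1)/2}$ belongs to $\Phi_n$ (Askey (1973)), so (iii) implies (iv). Normal scale mixtures are strictly positive, so (iv) implies (i).

Assume (ii). By Lemma 12 and Proposition 13, it is enough to verify (10) for $f=\omega^\top F\omega$, with constants independent of $\omega$. All constants implied by $\lesssim$ and $\asymp$ below have this independence. For isotropic unimodal Lévy processes, the corresponding implication is due to Bogdan, Grzywny and Ryznar (2014).

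Write $\gamma=\gamma_\omega$. By dominated convergence, $4^{-j}\gamma(2^ju)\to\omega^\top Q(u)\omega$ as $j\to\infty$. Hence (ii) forces $Q=0$. Put

$$
f^*(r)=\sup_{\|\eta\|\ge r}f(\eta),\qquad V(r)=\int\min\big(1,\|\xi\|^2/r^2\big)f^*(\|\xi\|)\,\mathrm d\xi .
$$

By (9), $f(\xi)\asymp f^*(\|\xi\|)$. The function $f^*(\|\cdot\|)$ is a mixture of indicator functions of centred balls. Over any such ball, the integrals of $1-\cos\langle u,\xi\rangle$ and of $\min(1,\|u\|^2\|\xi\|^2)$ are comparable. Therefore $\gamma(u)\asymp V(1/\|u\|)$.

Now iterate (ii) and the growth condition in (9), and use that $V$ is non-increasing. This gives exponents $0<\alpha\le\beta<2$ such that

$$
s^{-\beta}V(r)\lesssim V(sr)\lesssim s^{-\alpha}V(r),\qquad s\ge1,\ r>0. \tag{11}
$$

Integration over $\|\xi\|\le r$ shows that $r^df^*(r)\lesssim V(r)$. For the reverse inequality, split the integral defining $V(sr)$ at $\|\xi\|=r$ and $\|\xi\|=s^2r$. Then

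$$
V(sr)\lesssim s^{-2}V(r)+(s^2r)^df^*(r)+V(s^2r)\lesssim(s^{\beta-2}+s^{-\alpha})V(sr)+s^{2d}r^df^*(r).
$$

For a sufficiently large fixed $s$, the first term on the right can be absorbed on the left. Hence $r^df^*(r)\gtrsim V(sr)\gtrsim V(r)$. Thus $f(\xi)\asymp\|\xi\|^{-d}V(\|\xi\|)$, and (10) follows from (11). $\square$

**Example 14.** Gneiting's (2002) class corresponds to $G(u)=B(\|u\|^2)I$, where $B\not\equiv0$ is a Bernstein function with $B(0)=0$. The spectral density is a mixture of centred normal densities, so it is radially decreasing. Let

$$
e(t)=tB'(t)/B(t)\in(0,1],\qquad t>0 .
$$

If $\inf e>0$, then (9) holds. Moreover, (6) is equivalent to $\sup e<1$. One direction follows by integrating $e(t)/t$. The other follows from the concavity bound $B(t/4)\le B(t)-\frac34tB'(t)$. So, for $\inf e>0$, there are only two cases:

- If $\sup e=1$, the admissible generators are exactly the normal scale mixtures.
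- If $\sup e<1$, they include all of $\Phi_n$ for some finite $n$.

Bounded and logarithmic variograms can be reached by composition. Let $B$ be any Bernstein function and $k$ a positive integer. By Leibniz' rule, $P=(1-B)_+^k$ is such that $(-1)^jP^{(j)}$ is non-negative, non-increasing and convex for $0\le j\le k-1$. By Williamson (1956), any such function is a mixture of the functions $(1-cs)_+^k$, $c\ge0$.

Apply this to the positive multiples of $B$, and use Proposition 13 for the multiples of $\|u\|^a$. Lemma 12 shows that $B(\|u\|^a)I$ admits all of $\Phi_n$ whenever $0<a<2$, with $n$ independent of $B$. In particular, the standard family

$$
\gamma(u)=(1+\|u\|^a)^b-1,\qquad a\in(0,2],\ b\in(0,1],
$$

admits compactly supported generators if $a<2$, and only normal scale mixtures if $a=2$.

**Example 15.** Let $d=1$, and let every $\gamma_\omega$ be continuous and concave on $[0,\infty)$. By Pólya's criterion, Lemma 12 applies with $k=1$, so all of $\Phi_{m+4}$ is admissible. For instance, take $m=2$, a positive semi-definite matrix $D$ and a wind vector $\mu$. Then

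$$
C(h,u)=\frac{\big(1-[(h-u\mu)^\top(M+|u|D)^{-1}(h-u\mu)]^{1/2}\big)_+^4}{\sqrt{\det(M+|u|D)}}
$$

is a covariance function in $\mathbb R^2\times\mathbb R$, with compact spatial support at each time lag.

For $G(u)=\min(|u|,1)\,I$, the admissible generators are *exactly* those in $\Phi_{m+4}$. Indeed, let $\varphi$ be admissible, and let $g$ belong to $\varphi_\sigma$ as in Lemma 3. By Lemma 1, $g(c+s\min(|u|,1))$ is positive definite for all $c,s>0$. Its spectral density at frequency $2\pi$ is a positive multiple of

$$
\int_0^1g(c+su)\cos(2\pi u)\,\mathrm du=\frac{s^2g''(c)}{4\pi^2}+o(s^2),\qquad s\to0 .
$$

So $g$ is convex. As $g$ vanishes at infinity, it is a mixture of the functions $s\mapsto(t-s)_+$. Hence $\varphi_\sigma\in\Phi_{m+4}$, and we let $\sigma\to0$.

## Appendix: Proof of Proposition 13

We compare $(1-\gamma/k)_+^k$ with $\mathrm e^{-\gamma}$ in the Fourier domain. For $\operatorname{Re}z>0$, let

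$$
p_z(\xi)=(2\pi)^{-d}\int\mathrm e^{\mathrm i\langle u,\xi\rangle}\mathrm e^{-z\gamma(u)}\,\mathrm du .
$$

For real $z$, estimates of the kind below are known, as is the method of truncating the large jumps and tilting exponentially; see Chen and Kumagai (2008) and Bogdan, Grzywny and Ryznar (2014). The use of complex times to handle other functions of $\gamma$ comes from the theory of spectral multipliers; see Duong, Ouhabaz and Sikora (2002). All constants below depend only on $d,\alpha,\beta$ and $A_0$.

### A.1. Normalization

By (10), either $f$ vanishes identically or it is strictly positive. Assume the latter, and put $\lambda(r)=\int_{\|\xi\|>r}f(\xi)\,\mathrm d\xi$. Integrating (10) gives

$$
\lambda(\|\xi\|)\asymp\|\xi\|^df(\xi),\qquad\int_{\|\xi\|\le r}\|\xi\|^2f(\xi)\,\mathrm d\xi\lesssim r^2\lambda(r),\qquad\gamma(u)\asymp\lambda(1/\|u\|).
$$

For the lower bound on $\gamma$, integrate over $1/2\le\|u\|\,\|\xi\|\le1$. The function $\lambda$ decreases continuously from $\infty$ to $0$. Condition (10) is invariant under dilations of $\gamma$, so we may assume that $\lambda(1)=1$. With $q=\min(1,f)$, we then have

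$$
\gamma(u)\gtrsim\|u\|^\alpha\ \ (\|u\|\ge1),\qquad\lambda(r)\lesssim r^{-\alpha}\ \ (r\ge1),\qquad q(\xi)\gtrsim(1+\|\xi\|)^{-d-\beta}.
$$

Moreover, $\gamma(u)\lesssim1$ for $\|u\|\le1$, and $f(\xi)\lesssim q(\xi)$ for $\|\xi\|\ge1$.

Let $\gamma^{(r)}$ and $p_z^{(r)}$ be defined like $\gamma$ and $p_z$, with $f$ restricted to $\|\xi\|\le r$. Note that $\gamma^{(r)}\ge\gamma-2\lambda(r)$. For $0<r\le r'\le\infty$, let $f_{r,r'}$ be the restriction of $f$ to $r<\|\xi\|\le r'$. Expanding the exponential gives

$$
p_z^{(r')}=\mathrm e^{-z\|f_{r,r'}\|_1}\sum_{j\ge0}\frac{z^j}{j!}\,p_z^{(r)}*f_{r,r'}^{*j}, \tag{12}
$$

where $f_{r,r'}^{*j}$ denotes the $j$-fold convolution.

### A.2. A lower bound at real time

We claim that

$$
p_1(\xi)\gtrsim q(\xi). \tag{13}
$$

The bounds on $\gamma$ give $p_1(0)\gtrsim1$ and $\|\nabla p_1\|\lesssim1$. So (13) holds on a ball $\|\xi\|\le\rho$, where $\rho\in(0,1]$ depends only on the constants.

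The function $p_1^{(\rho)}$ is a symmetric probability density with second moment $\lesssim1$. By Chebyshev's inequality, there is a constant $K_0$ such that, for each $\xi$, it gives mass at least $1/4$ to the set

$$
\{\eta:\|\eta\|\le K_0,\ \langle\eta,\xi\rangle\le0\}.
$$

If $\|\xi\|>\rho$ and $\eta$ lies in this set, then $\|\xi\|\le\|\xi-\eta\|\lesssim\|\xi\|$, and hence $f_{\rho,\infty}(\xi-\eta)\gtrsim f(\xi)$. In (12), take $z=1$, $r=\rho$ and $r'=\infty$. All terms are non-negative, and the term $j=1$ gives $p_1(\xi)\gtrsim f(\xi)$. This proves (13).

### A.3. An upper bound at complex times

We claim that there is a constant $K$ such that

$$
|p_z(\xi)|\lesssim|z|^Kq(\xi),\qquad\operatorname{Re}z=1/2. \tag{14}
$$

Fix such a $z$. For real $x$ and $y$, we have

$$
|\cos(x+\mathrm iy)-\cos x|\le\cosh y-1+|\sin x\sinh y|\le\frac{1-\cos x}{4|z|}+3|z|\sinh^2y .
$$

Here we used $\cosh y-1\le\frac12\sinh^2y$, $\sin^2x\le2(1-\cos x)$ and $|z|\ge1/2$.

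Let $r\ge1$. The function $\gamma^{(r)}$ is entire, and for $u,v\in\mathbb R^d$ we obtain

$$
\begin{aligned}
\operatorname{Re}\{z\gamma^{(r)}(u+\mathrm iv)\}
&\ge\tfrac14\gamma^{(r)}(u)-3|z|^2\int_{\|\xi\|\le r}\sinh^2\langle v,\xi\rangle\,f(\xi)\,\mathrm d\xi\\
&\ge\tfrac14\gamma(u)-\tfrac12-K_1|z|^2\lambda(r)\,\mathrm e^{2r\|v\|}.
\end{aligned}
$$

The last step uses $|\sinh\langle v,\xi\rangle|\le(\|\xi\|/r)\sinh(r\|v\|)$ for $\|\xi\|\le r$. This bound allows us to shift the contour in the definition of $p_z^{(r)}(\xi)$ by $\mathrm iv$, with $v$ pointing in the direction of $\xi$. The result is

$$
|p_z^{(r)}(\xi)|\lesssim\exp\big\{-\|v\|\,\|\xi\|+K_1|z|^2\lambda(r)\,\mathrm e^{2r\|v\|}\big\}.
$$

Define $r_z$ by $|z|^2\lambda(r_z)=\mathrm e^{-2}$. Then $1<r_z\lesssim|z|^{2/\alpha}$ and $|z|\lambda(r_z)\le1$. For $r\ge r_z$, choose $\|v\|$ such that $|z|^2\lambda(r)\mathrm e^{2r\|v\|}=1$. This yields

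$$
|p_z^{(r)}(\xi)|\lesssim\big(|z|^2\lambda(r)\big)^{\|\xi\|/(2r)},\qquad r\ge r_z. \tag{15}
$$

In particular, $|p_z^{(r_z)}(\xi)|\lesssim\mathrm e^{-\|\xi\|/r_z}$. By (12), it follows that

$$
\|p_z^{(r)}\|_1\le\mathrm e\,\|p_z^{(r_z)}\|_1\lesssim r_z^d,\qquad r\ge r_z. \tag{16}
$$

Put $N=(d+\beta)/\alpha$ and $r=\|\xi\|/(2N)$. If $r\le r_z$, then

$$
|p_z(\xi)|\lesssim1\lesssim r_z^{d+\beta}q(\xi)\lesssim|z|^{2N}q(\xi).
$$

If $r>r_z$, we use (12) with $r'=\infty$. For $j\ge1$,

$$
\|f_{r,\infty}^{*j}\|_\infty\le\|f_{r,\infty}\|_\infty\,\lambda(r)^{j-1}\lesssim f(\xi)\lambda(r)^{j-1}.
$$

Together with (15) and (16), this gives

$$
|p_z(\xi)|\lesssim|z|^{2N}\lambda(r)^N+|z|\,r_z^d\,f(\xi)\lesssim\big(|z|^{2N}+|z|^{1+2d/\alpha}\big)q(\xi),
$$

because $\lambda(r)^N\lesssim r^{-d-\beta}\lesssim q(\xi)$. This proves (14).

### A.4. Comparison with the truncated power

Fix an integer $J\ge K+2$ and a smooth function $\zeta$ that equals $0$ on $(-\infty,-1]$ and $1$ on $[0,\infty)$. For integers $k\ge4J$, put

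$$
E_k(s)=\zeta(s)\,\mathrm e^{s/2}\big\{(1-s/k)_+^k-\mathrm e^{-s}\big\}.
$$

The derivatives of $(1-s/k)_+^k$ of order at most $J$ converge pointwise to those of $\mathrm e^{-s}$. They are bounded in modulus by $\mathrm e^{-3s/4}$ on $[0,\infty)$ and by $\mathrm e$ on $[-1,0]$. By dominated convergence, $E_k$ and its first $J$ derivatives tend to zero in $L^1(\mathbb R)$. Fourier inversion therefore gives

$$
(1-s/k)_+^k=\mathrm e^{-s}+\int_{\mathbb R}\mathrm e^{-(1/2+\mathrm i\tau)s}e_k(\tau)\,\mathrm d\tau,\qquad s\ge0,
$$

where $|e_k(\tau)|\le\delta_k(1+|\tau|)^{-J}$ and $\delta_k\to0$.

Substitute $s=\gamma(u)$. By Fubini's theorem, (13) and (14), the inverse Fourier transform of the continuous, integrable function $(1-\gamma/k)_+^k$ is

$$
p_1(\xi)+\int_{\mathbb R}p_{1/2+\mathrm i\tau}(\xi)\,e_k(\tau)\,\mathrm d\tau\ \ge\ (c_1-c_2\delta_k)\,q(\xi),
$$

with constants $c_1,c_2>0$. This is non-negative for a sufficiently large $k$ that depends only on $d,\alpha,\beta$ and $A_0$. Hence $(1-\gamma/k)_+^k$ is a covariance function. Since $kf$ satisfies (10) with the same constants as $f$, we may replace $\gamma$ by $k\gamma$. $\square$
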